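\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\Beta}{{\mathrm B}}
\newcommand{\hyp}{{}_2F_1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Dimension hopping of arbitrary order and a complete scale of locally supported positive definite functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mont\'ee and descente operators of Beatson and zu Castell carry positive definite zonal functions between spheres whose dimensions differ by two. We extend them to every real order. After multiplication by one fixed smooth taper, fractional integration or differentiation turns any nonzero positive definite function into a strictly positive definite one in the new dimension, without enlarging its support. We determine exactly when the derivative exists, and show that the taper cannot be omitted at any non-integer order. For truncated powers no taper is needed, and we find the exact parameter range of the resulting Wendland type functions. An extension of the argument proves a conjecture of Xu on integrals of Jacobi polynomials.
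\end{abstract}

\section{Introduction}

This paper studies how positive definite zonal functions pass from one sphere to another under integration and differentiation of arbitrary real order. In Euclidean space, integrals of integer order produce the Wendland functions \cite{We95} from truncated powers, and fractional integrals fill the gaps in that scale of smoothness \cite{Sch11}. We obtain the corresponding operators, and the corresponding complete scale, on the sphere.

For real $d\ge1$ put $\lambda=(d-1)/2$, and let $W_n^\lambda$ be the Gegenbauer polynomial of degree $n$, normalized by $W_n^\lambda(1)=1$.

\begin{definition}
$\Lambda_d$ is the cone of all $f\in C[-1,1]$ whose expansion
\begin{equation}\label{eq:exp}
f\sim\sum_{n=0}^\infty a_nW_n^\lambda
\end{equation}
has nonnegative coefficients.
\end{definition}

For $f\in\Lambda_d$ we have $\sum a_n<\infty$, and the series converges uniformly to $f$. This follows from Abel summability at $x=1$, as in the proof of \cite[Theorem 2.3]{BC17}. The link with spheres is due to Schoenberg \cite{Sc42} and to Xu and Cheney \cite{XC92}.

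\begin{theorem}
Let $d\in\N$ and $f\in C[-1,1]$. The kernel $f(x^Ty)$ is positive definite on $\Sp^d$ if and only if $f\in\Lambda_d$. If every $a_n$ is positive, the kernel is strictly positive definite.
\end{theorem}

Beatson and zu Castell \cite[Theorems 2.2 and 2.3]{BC17} proved that the mont\'ee $\CI f(x)=\int_{-1}^xf$ maps $\Lambda_{m+2}$ into $\Lambda_m$ up to an added constant, and that a continuous derivative of a function in $\Lambda_m$ lies in $\Lambda_{m+2}$. The constant destroys local support, and they remove it when $f\ge0$. To reach a strictly positive definite function on the circle they also assume that all $a_n$ are positive. Tr\"ubner and Ziegel \cite{TZ17} gave necessary and sufficient conditions for these two-step operators. In \cite{BC16} Beatson and zu Castell constructed weighted operators of order $\frac12$, which change the dimension by one. Among them is a mont\'ee that preserves local support and needs no constant.

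All these operators have integer or half-integer order, and they rest on finite identities between Gegenbauer polynomials. Our main result, Theorem~\ref{thm:main}, covers every real order. It needs no added constant and no sign hypothesis, and it yields strict positive definiteness on every sphere, the circle included, even from a function that is not strictly positive definite. The price is one smooth taper, independent of the function and of the order. Theorem~\ref{thm:need} shows that the result is false without it.

The same taper bears on a question of Gneiting \cite{Gn13}. A radial positive definite function on $\R^d$ supported in $[0,\pi]$ remains positive definite on $\Sp^d$ when $d$ is odd \cite{NM19,FG26}. Ge \cite{Ge26} and Huang and Zhang \cite{HZ26} recently showed that this fails for every even $d$. With the taper it holds for all $d$, and so does the converse.

The applications in \cite{BC17} start from the truncated powers $(t-\theta)_+^\delta$. Beatson, zu Castell and Xu \cite{BCX14} conjectured that these have positive Gegenbauer coefficients for $\delta\ge\lambda+1$, $\lambda>0$. Xu \cite{Xu18} proved this for integer $\lambda$ and proposed an extension to Jacobi polynomials. Lu \cite{Lu25} reached the exponent $(d+1)/2$ on $\Sp^d$ and on real projective space for all $d\ge2$. Results of this kind concern polynomial degrees, and so give mont\'ees of integer order only. We prove positivity at all real degrees, which gives all real orders.

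Section~\ref{sec:hop} contains the results on dimension hopping. Section~\ref{sec:wend} determines the complete Wendland scale. Section~\ref{sec:jac} proves Xu's conjecture and carries the scale to the projective spaces. Throughout, $A\asymp B$ means that $A/B$ lies between two positive constants.

\section{Mont\'ee and descente of arbitrary order}\label{sec:hop}

\begin{definition}
For $f\in C[-1,1]$ and $\alpha>0$ let
$$\CI^\alpha f(x)=\frac1{\Gamma(\alpha)}\int_{-1}^x(x-u)^{\alpha-1}f(u)\,du ,$$
and let $\CI^0f=f$. We say that the descente $\CI^{-\alpha}f$ exists, and equals $g$, if $g\in C[-1,1]$ and $\CI^\alpha g=f$.
\end{definition}

The operator $\CI^\alpha$ is injective on each interval $[-1,c]$. Hence the descente is unique, and operators of either sign preserve vanishing on $[-1,c]$.

We allow the degree to be real. For $\lambda\ge0$, $s\in\R$ and $-1<x<1$ put
\begin{align*}
\varphi_s^\lambda(x)&=\hyp\bigl(\lambda-s,\lambda+s;\lambda+\tfrac12;\tfrac{1-x}2\bigr),\\
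K_s^\lambda(x)&=\gamma_\lambda(1-x^2)^{\lambda-\frac12}\varphi_s^\lambda(x),\qquad \gamma_\lambda=2^{\frac12-\lambda}/\Gamma(\lambda+\tfrac12),
\end{align*}
and define
$$\widehat f_\lambda(s)=\int_{-1}^1f(x)K_s^\lambda(x)\,dx .$$
Then $\varphi^\lambda_{n+\lambda}=W_n^\lambda$. We call the numbers $\widehat f_\lambda(n+\lambda)$, $n\in\N_0$, the \emph{$d$-coefficients} of $f$. In \eqref{eq:exp}, $a_n$ is the $n$-th $d$-coefficient times a factor $\asymp(1+n)^{2\lambda}$.

Let $\Lambda_d^*$ be the cone of all $f\in C[-1,1]$ with $\widehat f_\lambda(s)>0$ for every real $s$. For $d\in\N$ its members are strictly positive definite on $\Sp^d$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<t\le\pi$. There is a function $w\in C^\infty[-1,1]$, positive on $(\cos t,1]$ and zero elsewhere, with the following properties. Let $f=\sum a_nW_n^\lambda$ be any nonzero member of $\Lambda_d$, let $m\ge1$ be real, and put
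$$g=\CI^{(d-m)/2}(wf).$$
\begin{itemize}
\item[(a)] If $m\le d$, then $g\in\Lambda_m^*$.
\item[(b)] If $m>d$, then $g$ exists if and only if $\sum a_nn^{m-d}<\infty$. In that case $g\in\Lambda_m^*$.
\item[(c)] If $g$ exists and the $d$-coefficients of $f$ are $\asymp(1+n)^{-p}$, then so are the $m$-coefficients of $g$.
\end{itemize}
\end{theorem}

For $t=\pi$ the taper vanishes only at $x=-1$, so it changes neither the support of $f$ nor its smoothness at any other point. For integer $d$ and $m$, part (c) says that if $f$ reproduces the Sobolev space $H^{p/2}(\Sp^d)$, then $g$ reproduces $H^{p/2}(\Sp^m)$. The taper depends on $d$ and $t$, and our construction does not give it in closed form.

\begin{theorem}\label{thm:need}
Let $d,m\ge1$, where $d-m$ is not an even integer, and let $0<t<\pi$. There is a nonnegative $f\in C^\infty[-1,1]$, vanishing on $[-1,\cos t]$ and with all $d$-coefficients positive, such that $\CI^{(d-m)/2}f$ has infinitely many negative $m$-coefficients.
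\end{theorem}

Thus, without a taper, the mont\'ee theorem of \cite{BC17} fails at every non-integer order. It fails under the strongest hypotheses used there, and even if the added constant is replaced by a polynomial.

\begin{corollary}\label{cor:euclid}
Let $d\in\N$. The taper of Theorem~\ref{thm:main} can be chosen to have two further properties.
\begin{itemize}
\item[(a)] If $\psi(|\cdot|)$ is nonzero, continuous and positive definite on $\R^d$, then $w(x)\psi(\arccos x)$ belongs to $\Lambda_d^*$.
\item[(b)] If $f\in\Lambda_d$ is nonzero, then $(wf)(\cos|\cdot|)$, set to zero outside the ball of radius $\pi$, is strictly positive definite on $\R^d$.
\end{itemize}
\end{corollary}

\subsection{Proofs of the results on dimension hopping}

The first lemma is the compact form of a classical property of the Abel transform; compare \cite{Ko75}.

\begin{lemma}\label{lem:inter}
Let $\lambda\ge0$, $\alpha>0$ and $s\in\R$. Then $K_s^\lambda\in L^1[-1,1]$, and
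\begin{equation}\label{eq:inter}
\widehat{(\CI^\alpha f)}_\lambda(s)=\widehat f_{\lambda+\alpha}(s)
\end{equation}
for $f\in C[-1,1]$. When $\alpha=1$ this also holds for $f\in L^1[-1,1]$.
\end{lemma}

\begin{proof}
Euler's transformation gives
$$K_s^\lambda(x)=\frac{(1-x)^{\lambda-\frac12}}{\Gamma(\lambda+\frac12)}\,\hyp\bigl(\tfrac12-s,\tfrac12+s;\lambda+\tfrac12;\tfrac{1-x}2\bigr).$$
Integrating term by term,
\begin{equation}\label{eq:K}
\frac1{\Gamma(\alpha)}\int_u^1(x-u)^{\alpha-1}K_s^\lambda(x)\,dx=K_s^{\lambda+\alpha}(u).
\end{equation}
Since $K_s^0(\cos\theta)=\sqrt{2/\pi}\,\cos(s\theta)/\sin\theta$, the function $K_s^0$ is integrable, and by \eqref{eq:K} so is every $K_s^\lambda$. Fubini's theorem now gives \eqref{eq:inter}.
\end{proof}

So the operators leave the transform unchanged, but they shift the lattice on which it is sampled. The taper will spread positivity from one lattice to the whole line.

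Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-u^2)^{\lambda-1}du$. For $\lambda=0$ let it have mass $\frac12$ at each of $\pm1$. Write $S(z)=\sin z/z$. Formula \eqref{eq:K}, applied to $K_s^0$, is Mehler's formula
\begin{equation}\label{eq:mehler}
\varphi_s^\lambda(\cos\theta)=\int\mathcal A(\theta u,\theta)\cos(s\theta u)\,d\mu(u),\qquad0\le\theta<\pi,
\end{equation}
where
$$\mathcal A(\tau,\theta)=S(\theta)^{1-2\lambda}\Bigl[S\bigl(\tfrac{\theta+\tau}2\bigr)S\bigl(\tfrac{\theta-\tau}2\bigr)\Bigr]^{\lambda-1}.$$
In particular $|\varphi_s^\lambda|\le\varphi_0^\lambda$. The Gegenbauer operator
$$L=\lambda^2+(2\lambda+1)x\partial_x-(1-x^2)\partial_x^2=\lambda^2-\partial_\theta^2-2\lambda\cot\theta\,\partial_\theta$$
satisfies $L\varphi_s^\lambda=s^2\varphi_s^\lambda$. Integration by parts therefore gives
\begin{equation}\label{eq:L}
\widehat{(Lh)}_\lambda(s)=s^2\,\widehat h_\lambda(s)
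\end{equation}
for $h\in C^\infty[-1,1]$ vanishing near $-1$.

We use two standard facts about the normalized Bessel function $j(z)=\int\cos(zu)\,d\mu(u)$. First, the Hankel transform $h\mapsto\int_0^\infty h(\theta)j(a\theta)\theta^{2\lambda}d\theta$ preserves even Schwartz functions and is its own inverse up to a positive factor. Second, by Gegenbauer's product formula \cite[\S11.41]{Wa44},
\begin{equation}\label{eq:prod}
j(r\theta)j(s\theta)=\int j\bigl(\theta\,[r,s]_u\bigr)\,d\mu(u),\qquad[r,s]_u=\sqrt{r^2+s^2+2rsu}.
\end{equation}
Note that $[r,s]_u=|re+se'|$ for unit vectors with $e^Te'=u$. It is thus $1$-Lipschitz in $r$ and in $s$.

\begin{lemma}\label{lem:key}
Let $\mathcal Q$ be a finite set of real functions $q\in C_c^\infty(\R^2)$, even in each variable, with $q(0,0)=1$. Put
$$T_s^q(\theta)=\int q(\theta u,\theta)\cos(s\theta u)\,d\mu(u).$$
There are a positive even Schwartz function $V$ and a positive function $E$ such that, for $q,q'\in\mathcal Q$ and $r,s\ge0$,
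\begin{equation}\label{eq:key}
\tfrac12E(r,s)\le\int_0^\infty V(\theta)T_r^q(\theta)T_s^{q'}(\theta)\,\theta^{2\lambda}d\theta\le\tfrac32E(r,s).
\end{equation}
Moreover $E(r,s)\ge c_R(1+rs)^{-\lambda}$ with $c_R>0$ when $|r-s|\le R$, and for every $N$
\begin{equation}\label{eq:Eup}
E(r,s)\le C_N(1+|r-s|)^{-N}(1+rs)^{-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Fourier inversion in $\tau$ and Hankel inversion in $\theta$ give
$$q(\tau,\theta)=\int_\R\int_0^\infty\mathcal B_q(\sigma,\rho)\cos(\sigma\tau)j(\rho\theta)\,d\rho\,d\sigma ,$$
with $\mathcal B_q$ real, rapidly decreasing and even in $\sigma$. By this evenness and \eqref{eq:prod},
$$T_s^q(\theta)=\iint\mathcal B_q(\sigma,\rho)\,j((s+\sigma)\theta)j(\rho\theta)\,d\rho\,d\sigma=\int j(s_\omega\theta)\,d\nu_q(\omega).$$
Here $\omega=(\sigma,\rho,u)$, $s_\omega=[s+\sigma,\rho]_u$ and $d\nu_q=\mathcal B_q\,d\sigma\,d\rho\,d\mu(u)$. The signed measure $\nu_q$ does not depend on $s$, and its total mass is $q(0,0)=1$. Writing $|\omega|=|\sigma|+\rho$, we have $|s_\omega-s|\le|\omega|$, and all powers of $|\omega|$ are $|\nu_q|$-integrable.

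By dominated convergence we can choose $\varepsilon_k\in(0,2^{-k})$ one after another so that, for all $N$ and all $q,q'\in\mathcal Q$,
$$\iint\Bigl(\prod_{k=1}^N\bigl(1+\varepsilon_k(|\omega|+|\omega'|)\bigr)^2-1\Bigr)\,d|\nu_q|(\omega)\,d|\nu_{q'}|(\omega')<\tfrac12 .$$
Put
$$P(h)=\prod_{k\ge1}(1+\varepsilon_kh)^2,\qquad v(a)=\prod_{k\ge1}(1+\varepsilon_k^2a^2)^{-1}.$$
The function $v$ decays faster than any power, and the derivatives of $\log v$ are bounded, so $v$ is a Schwartz function. It is also a mixture of Gaussians: $v(a)$ is the expectation of $\exp(-a^2\sum\varepsilon_k^2Z_k)$, with independent standard exponential variables $Z_k$. Hence the even Schwartz function $V$ with Hankel transform $v$ is positive. By \eqref{eq:prod},
$$E(r,s):=\int_0^\infty V(\theta)j(r\theta)j(s\theta)\theta^{2\lambda}d\theta=\int v([r,s]_u)\,d\mu(u)>0 .$$

The triangle inequality gives $1+\varepsilon^2a'^2\le(1+\varepsilon^2a^2)(1+\varepsilon|a-a'|)^2$. So $v(a')/v(a)$ lies between $1/P(|a-a'|)$ and $P(|a-a'|)$, and
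$$|E(r_\omega,s_{\omega'})-E(r,s)|\le\bigl(P(|\omega|+|\omega'|)-1\bigr)E(r,s).$$
The integral in \eqref{eq:key} equals $\iint E(r_\omega,s_{\omega'})\,d\nu_q(\omega)\,d\nu_{q'}(\omega')$. By the choice of the $\varepsilon_k$ and monotone convergence, it differs from $E(r,s)$ by at most $\frac12E(r,s)$.

Finally, $[r,s]_u^2=(r-s)^2+2rs(1+u)$. The set where $1+u\le(1+rs)^{-1}$ has $\mu$-measure $\asymp(1+rs)^{-\lambda}$, and this gives the lower bound for $E$. For \eqref{eq:Eup} use
$$v([r,s]_u)\le C_N(1+|r-s|)^{-N}\bigl(1+2rs(1+u)\bigr)^{-N}$$
with $N>\lambda$, and integrate in $u$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $\zeta_0$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. On the square $|\tau|,|\theta|<t$ put
$$\chi(\theta)=\exp\Bigl(-\frac{\theta^2}{t^2-\theta^2}\Bigr),\qquad\zeta(\tau,\theta)=\zeta_0\Bigl(\frac{\tau^2-\theta^2}{t^2-\theta^2}\Bigr),$$
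$$q_1=\chi\zeta\mathcal A,\qquad q_2=\chi\zeta\mathcal A\,S(\theta)^{2\lambda},\qquad q_3=\chi\zeta .$$
Extend $\chi$ and the $q_i$ by zero. The derivatives of every factor other than $\chi$ grow at most like a power of $1/(t-|\theta|)$, and $\zeta$ vanishes near the open sides $|\tau|=t$. Hence $q_i\in C_c^\infty(\R^2)$. Since $\zeta=1$ for $|\tau|\le|\theta|$, formula \eqref{eq:mehler} gives
$$T_s^{q_1}=\chi\,\varphi_s^\lambda(\cos\theta),\qquad T_s^{q_2}=\chi\,S(\theta)^{2\lambda}\varphi_s^\lambda(\cos\theta),\qquad T_s^{q_3}=\chi\,j(s\theta).$$
Apply Lemma~\ref{lem:key} to $\{q_1,q_2,q_3\}$ and define
$$w(\cos\theta)=V(\theta)\chi(\theta)^2,\qquad0\le\theta\le\pi .$$
The right side is smooth and even in $\theta$ and is flat at $\theta=t$. So $w\in C^\infty[-1,1]$, and all its derivatives vanish at $-1$. Inequality \eqref{eq:key} for the pair $q_1,q_2$, summed over the series of $f$, gives
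\begin{equation}\label{eq:wf}
\widehat{(wf)}_\lambda(s)\asymp\sum_{n=0}^\infty a_nE(n+\lambda,s)>0,\qquad s\ge0 .
\end{equation}
Put $\ell=(m-1)/2$. Whenever $g$ exists, Lemma~\ref{lem:inter} gives $\widehat g_\ell=\widehat{(wf)}_\lambda$. This function is even, so $g\in\Lambda_m^*$. This proves (a) and the last assertion of (b).

\medskip
{\em Proof of (b):} If $g$ exists, then $g\in\Lambda_m$, and so $\sum(1+n)^{2\ell}\,\widehat g_\ell(n+\ell)<\infty$. By \eqref{eq:wf},
$$\widehat g_\ell(n+\ell)\ge c\,a_nE(n+\lambda,n+\ell)\ge c'a_n(1+n)^{-2\lambda}.$$
As $2\ell-2\lambda=m-d$, the stated series converges.

For the converse write $(m-d)/2=k+\eta$ with $k\in\N_0$ and $0\le\eta<1$. Let $h\in C^\infty[-1,1]$ be flat at $-1$, and extend it by zero to the left. Then $\CI^{-k-\eta}h$ exists. It equals $h^{(k)}$ if $\eta=0$, and otherwise Marchaud's formula gives
$$\CI^{-k-\eta}h(x)=\frac\eta{\Gamma(1-\eta)}\int_0^\infty\frac{h^{(k)}(x)-h^{(k)}(x-y)}{y^{1+\eta}}\,dy .$$
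Splitting the integral yields $\|\CI^{-k-\eta}h\|_\infty\le C\|h^{(k)}\|_\infty^{1-\eta}\|h^{(k+1)}\|_\infty^\eta$. By Markov's inequality, $\|(wW_n^\lambda)^{(i)}\|_\infty\le C_i(1+n)^{2i}$. Therefore
$$\|\CI^{-k-\eta}(wW_n^\lambda)\|_\infty\le C(1+n)^{m-d}.$$
If $\sum a_nn^{m-d}<\infty$, the series $\sum a_n\CI^{-k-\eta}(wW_n^\lambda)$ converges uniformly, and $\CI^{k+\eta}$ maps its sum to $wf$.

\medskip
{\em Proof of (c):} Here $a_n\asymp(1+n)^{2\lambda-p}$. The term of \eqref{eq:wf} with $n+\lambda$ nearest to $s$ is at least $c(1+s)^{-p}$. For the upper bound use \eqref{eq:Eup} with $r=n+\lambda$ and $N$ large. Replacing $1+n$ by $1+s$, and $1+rs$ by $(1+s)^2$, costs only a fixed power of $1+|r-s|$. So the sum is at most $C(1+s)^{-p}$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary~\ref{cor:euclid}.}
By Bochner's theorem, $\psi(\theta)=\int j(r\theta)\,dM(r)$ for a finite positive measure $M\ne0$ on $[0,\infty)$. Integrating \eqref{eq:key} for the pair $q_3,q_2$ against $M$ proves (a). Inequality \eqref{eq:key} for the pair $q_1,q_3$ shows that the continuous, compactly supported function in (b) has a positive Fourier transform. \hfill$\Box$

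\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:need}.}
We apply polynomials in $L$ to a bump function, a device also used for a different purpose in \cite{HZ26}. Let $2\varepsilon>0$ be the distance from $(d-m)/2$ to the integers. Let $f_0=w$ be the taper constructed above. Taking $f=1$ in \eqref{eq:wf} shows that $\widehat w_\lambda>0$. For numbers $s_1<s_2<\cdots$ in $\frac{m-1}2+\N$, to be chosen, put
\begin{align*}
f_k&=\Bigl(1-\frac L{(s_k-\varepsilon)^2}\Bigr)\Bigl(1-\frac L{(s_k+\varepsilon)^2}\Bigr)f_{k-1}\\
&=f_{k-1}+p_k(-L)f_{k-1}+p_k'(-L)^2f_{k-1}.
\end{align*}
The numbers $p_k,p_k'$ are positive and tend to $0$ as $s_k\to\infty$.

Consider the functions which, just to the left of $\theta=t$, have the form $w\cdot(t-\theta)^{-N}R(\theta)$, with $N\in\N_0$, $R$ smooth near $t$ and $R(t)>0$. This class is closed under positive combinations. It is also closed under $-L$, because the leading term comes from $(\partial_\theta\log w)^2\sim c(t-\theta)^{-4}$. By induction it contains $f_{k-1}$, $-Lf_{k-1}$ and $L^2f_{k-1}$. The quotients of these by $w$ are therefore bounded below on $0\le\theta<t$. So we can take $s_k$ large enough that
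$$f_k\ge f_{k-1}-2^{-k}w,\qquad\|f_k-f_{k-1}\|_{C^k[-1,1]}\le2^{-k}.$$
The limit $f$ is smooth and nonnegative, and it vanishes on $[-1,\cos t]$. By \eqref{eq:L},
$$\widehat f_\lambda(s)=\widehat w_\lambda(s)\prod_{k\ge1}\Bigl(1-\frac{s^2}{(s_k-\varepsilon)^2}\Bigr)\Bigl(1-\frac{s^2}{(s_k+\varepsilon)^2}\Bigr).$$
This is negative at each $s_k$. It is positive on $\lambda+\N_0$, whose points are at distance at least $2\varepsilon$ from every $s_k$. The function $\CI^{(d-m)/2}f$ exists because $f$ is smooth and flat at $-1$. By Lemma~\ref{lem:inter} the numbers $\widehat f_\lambda(s_k)$ are among its $m$-coefficients. \hfill$\Box$

\section{Positive definite functions generated from truncated powers}\label{sec:wend}

In this section $0<t<\pi$, $X=\cos t$, and
$$f_\delta(\cos\theta)=(t-\theta)_+^\delta .$$
The functions $\CI^\alpha f_\delta$ with integer $\alpha$ are the spherical Wendland functions of \cite{BC17}. In contrast with Theorem~\ref{thm:need}, they need no taper at any order.

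\begin{theorem}\label{thm:wend}
Let $d\ge1$, $\alpha\ge0$ and $\delta>0$ be real. Then
$$\CI^\alpha f_\delta\in\Lambda_d\quad\text{if and only if}\quad\delta\ge\frac{d+1}2+\alpha .$$
Below this threshold infinitely many $d$-coefficients are negative. At or above it, except when $(d,\alpha,\delta)=(1,0,1)$, we have $\CI^\alpha f_\delta\in\Lambda_d^*$, and the $d$-coefficients are $\asymp(1+n)^{-(d+1+2\alpha)}$.
\end{theorem}

So every space $H^\sigma(\Sp^d)$ with $\sigma>(d+1)/2$ is reproduced, up to equivalence of norms, by $\CI^\alpha f_\sigma$ with $\alpha=\sigma-(d+1)/2$, and the support radius is arbitrary. For example, $\CI^{1/2}f_2$ reproduces $H^2(\Sp^2)$. For integer $d$ and $\alpha$, sufficiency of the condition already follows from \cite{Xu18,Lu25} combined with \cite{BC17}.

The proof writes the transform of $f_\delta$ as an integral of squares, in the tradition of Gasper \cite{Ga75} and of Askey and Gasper \cite{AG76}. In geometric terms, $f_\delta$ is a mixture of the self-convolutions of caps studied in \cite[Section 5]{BC17}. Gneiting \cite{Gn99} studied the analogous mixtures in $\R^d$.

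\subsection{Proof of Theorem~\ref{thm:wend}}

\begin{lemma}\label{lem:mix}
Let $\gamma\ge0$ and $p<Y<1$. Let $H(z)=\sum c_kz^k$ have nonnegative coefficients and converge for $0\le z<(1-Y)/(1-p)$. Then, for $Y<x<1$,
$$(x-Y)^\gamma H\Bigl(\frac{x-Y}{x-p}\Bigr)=c_0(x-Y)^\gamma+\int_Y^x(x-u)^\gamma\rho(u)\,du ,$$
where
$$\rho(u)=\sum_{k\ge1}\frac{c_k\,(Y-p)^{\gamma+1}(u-Y)^{k-1}}{\Beta(\gamma+1,k)\,(u-p)^{\gamma+k+1}}\ge0 .$$
\end{lemma}

\begin{proof}
In $\Beta(\gamma+1,k)z^{\gamma+k}=\int_0^z(z-\eta)^\gamma\eta^{k-1}d\eta$, substitute $z=(x-Y)/(x-p)$ and $\eta=(u-Y)/(u-p)$. Then sum over $k$.
\end{proof}

\begin{lemma}\label{lem:askey}
Let $\gamma\ge0$. For $-1<x<1$,
$$(1+x)^\gamma(t-\arccos x)_+^\gamma=\cot^\gamma(t/2)\,(x-X)_+^\gamma+\int_X^1(x-Y)_+^\gamma\rho(Y)\,dY ,$$
where $\rho\ge0$. If $\gamma>0$, then $\rho$ is positive and continuous on $(X,1)$.
\end{lemma}

\begin{proof}
Put $x=\cos\theta$, $y=\tan^2(\theta/2)$ and $T=\tan^2(t/2)$. The function $\theta=2\arctan\sqrt y$ is bounded on $(0,\infty)$ and tends to $0$ with $y$. It extends analytically to ${\mathbb C}\setminus(-\infty,0]$ and preserves the upper half-plane. By \cite[Theorem 6.2]{SSV} it therefore equals $\int y(y+u)^{-1}d\sigma(u)$ for a positive measure $\sigma$ on $(0,\infty)$. Thus, for $0<y<T$,
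$$\frac{t-\theta}{T-y}=\int\frac{u\,d\sigma(u)}{(u+T)(u+y)}=\sum_{k\ge0}e_k(T-y)^k,\qquad e_k=\int\frac{u\,d\sigma(u)}{(u+T)^{k+2}} .$$
The sequence $e_k$ is positive, and it is log-convex by the Cauchy--Schwarz inequality. Kaluza's theorem \cite{Ka28} states that such a series equals $e_0/(1-Q)$, where $Q$ is a power series with nonnegative coefficients and no constant term. Positivity of the coefficients shows that $Q$ converges, with sum less than $1$, at each positive point where the original series converges. Hence the $\gamma$-th power $e_0^\gamma(1-Q)^{-\gamma}$ is a convergent series in $T-y$ with nonnegative coefficients. Its linear coefficient is positive if $\gamma>0$.

Now $z=(x-X)/(1+x)=\frac12(1+X)(T-y)$, and $(1+x)(t-\theta)=(x-X)(t-\theta)/z$. Apply Lemma~\ref{lem:mix} with $p=-1$. The value of the constant follows on letting $x\to X$.
\end{proof}

\noindent{\em Sufficiency.} Put $\kappa=\lambda+\alpha$ and $\Phi(s)=\widehat{(f_\delta)}_\kappa(s)$. By Lemma~\ref{lem:inter}, $\Phi$ is the transform of index $\lambda$ of $\CI^\alpha f_\delta$. The threshold is $\delta=\kappa+1$. Since $f_\delta=\CI f_\delta'$, the same lemma gives
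$$\Phi(s)=\delta\gamma_{\kappa+1}\int_X^1(t-\arccos x)^{\delta-1}(1-x^2)^\kappa\varphi_s^{\kappa+1}(x)\,dx .$$
For $\delta\ge\kappa+1$ there is a positive measure $M$ on $[X,1)$ with
$$(1+x)^\kappa(t-\arccos x)_+^{\delta-1}=\int(x-Y)_+^\kappa\,dM(Y).$$
For $\delta=\kappa+1$ this is Lemma~\ref{lem:askey}. For larger $\delta$, integrate that lemma over $t'\in(0,t)$ against $(t-t')^{\delta-\kappa-2}dt'$. Unless $\kappa=0$ and $\delta=1$, the measure $M$ dominates a positive continuous density on $(X,1)$.

Let $Y=\cos r$. Integrate term by term, and then use Clausen's formula \cite[16.12.2]{DLMF} and Gauss's quadratic transformation. This gives
\begin{align*}
&\frac{(1-Y)^{-2\kappa-1}}{\Beta(\kappa+1,\kappa+1)}\int_Y^1(x-Y)^\kappa(1-x)^\kappa\varphi_s^{\kappa+1}(x)\,dx\\
&\qquad={}_3F_2\bigl(\kappa+1-s,\kappa+1+s,\kappa+1;\kappa+\tfrac32,2\kappa+2;\tfrac{1-Y}2\bigr)\\
&\qquad=\hyp\bigl(\tfrac{\kappa+1-s}2,\tfrac{\kappa+1+s}2;\kappa+\tfrac32;\tfrac{1-Y}2\bigr)^2=\varphi_s^{\kappa+1}\bigl(\cos\tfrac r2\bigr)^2 .
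\end{align*}
Since $\varphi_s^{\kappa+1}$ is bounded on $[X,1]$, Fubini's theorem applies, and for some $c>0$
\begin{equation}\label{eq:squares}
\Phi(s)=c\int(1-Y)^{2\kappa+1}\,\varphi_s^{\kappa+1}\Bigl(\sqrt{\tfrac{1+Y}2}\Bigr)^2dM(Y)\ge0 .
\end{equation}
Outside the exceptional case the inequality is strict, because $\varphi_s^{\kappa+1}$ is analytic and not identically zero. Moreover, as $s\to\infty$,
$$\varphi_s^{\kappa+1}(\cos\theta)=c'(s\sin\theta)^{-\kappa-1}\bigl(\cos(s\theta-\tfrac\pi2(\kappa+1))+o(1)\bigr),$$
with $c'>0$, uniformly on compact subsets of $(0,\pi)$. This is the classical asymptotic formula that follows from \eqref{eq:mehler}. So \eqref{eq:squares} gives $\Phi(s)\ge c''(1+s)^{-2\kappa-2}$ for $s\ge0$.

\medskip
\noindent{\em Necessity and the upper bound.} We show that for every $\delta>0$ there is $c>0$ such that, as $s\to\infty$,
\begin{equation}\label{eq:asym}
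\Phi(s)=c\,s^{-\kappa-\delta-1}\bigl(\cos(st-\tfrac\pi2(\kappa+\delta+1))+o(1)\bigr)+O(s^{-2\kappa-2}).
\end{equation}
Let $\eta(\theta)$ be a smooth cutoff, equal to $1$ near $0$ and to $0$ for $\theta\ge t/2$.

Split $(t-\theta)^\delta$ into its even and odd parts in $\theta$. The even part times $\eta$ is smooth in $x$, so by \eqref{eq:L} its transform decays faster than any power. Divide the odd part times $\eta$ into smooth dyadic pieces $h_i$, supported where $\theta\asymp2^{-i}$. With $L$ of index $\kappa$ we have $|L^Nh_i|\le C_N2^{(2N-1)i}$. From \eqref{eq:L} and $|\varphi_s^\kappa|\le\varphi_0^\kappa$,
$$|\widehat{(h_i)}_\kappa(s)|\le C_N2^{-(2\kappa+2)i}\min\{1,(2^i/s)^{2N}\}.$$
For $N>\kappa+1$ these bounds sum to $O(s^{-2\kappa-2})$.

The remainder $h=(1-\eta)f_\delta$ has the form $(x-X)_+^\delta R(x)$, with $R\in C^\infty[X,1]$ and $R(X)>0$. The substitution $u=X+v(x-X)$ shows that $\CI^\kappa h=(x-X)_+^{\kappa+\delta}R_1(x)$, with $R_1$ of the same kind. By Lemma~\ref{lem:inter},
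$$\widehat h_\kappa(s)=\frac1{\sqrt{2\pi}}\int_{-t}^t(\cos\theta-\cos t)^{\kappa+\delta}R_1(\cos\theta)e^{is\theta}\,d\theta .$$
The standard endpoint expansion of Fourier integrals \cite[\S2.8]{Er56} gives the first term of \eqref{eq:asym}.

If $\delta\ge\kappa+1$, then \eqref{eq:asym} gives $\Phi(s)=O(s^{-2\kappa-2})$, and $2\kappa+2=d+1+2\alpha$. If $\delta<\kappa+1$, the first term has the larger amplitude. Along $s=n+\lambda$ its phase advances in steps of $t<\pi$, so the cosine is at most $-\cos(t/2)<0$ for infinitely many $n$. \hfill$\Box$

\section{Integrals of Jacobi polynomials}\label{sec:jac}

This section extends the positivity just proved to Jacobi expansions, and to the endpoint $t=\pi$.

\begin{theorem}\label{thm:xu}
Let $a>0$, $b\ge0$, $\delta\ge a+1$ and $0<t\le\pi$. For every real $\nu>-a-\frac12$,
$$\int_0^t(t-\theta)^\delta\,\hyp\bigl(-\nu,\nu+a+b;a+\tfrac12;\sin^2\tfrac\theta2\bigr)\bigl(\sin\tfrac\theta2\bigr)^{2a}\bigl(\cos\tfrac\theta2\bigr)^{2b}d\theta>0 .$$
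\end{theorem}

For $\nu=n\in\N_0$ the hypergeometric function is a positive multiple of $P_n^{(a-1/2,\,b-1/2)}(\cos\theta)$. Xu \cite{Xu18} proved the inequality in that case for integers $a$ and $b$, and conjectured it for non-integer $a,b>0$. Theorem~\ref{thm:xu} proves this conjecture. The case $a=b$ is the conjecture of \cite{BCX14} for all real $\lambda>0$, and Theorem~\ref{thm:wend} shows that its exponent is the least possible for each $t<\pi$.

\begin{corollary}\label{cor:proj}
Consider a compact two-point homogeneous space of real dimension $d\ge2$, with distance $\theta$ scaled to have diameter $\pi$. If $0<t\le\pi$, $\alpha\ge0$ and $\delta\ge(d+1)/2+\alpha$, then $(\CI^\alpha f_\delta)(\cos\theta)$ is strictly positive definite on this space.
\end{corollary}

For $\alpha=0$, on the complex, quaternionic and Cayley projective spaces, this lowers the exponent $\lceil(d+1)/2\rceil$ of \cite{Xu18} to $(d+1)/2$.

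\subsection{Proofs of Theorem~\ref{thm:xu} and Corollary~\ref{cor:proj}}

The following identity replaces Clausen's formula. It may well be contained in the classical literature on products of hypergeometric series, but we include a proof.

\begin{lemma}\label{lem:square}
Let $A,B,c$ be real, $\sigma=A+B$ and $0<\sigma<2c-1$. Put
$$F(z)=\hyp(A,B;c;z),\qquad G(z)={}_3F_2(A,B,c-\tfrac12;c,\sigma;z).$$
Then, for $0\le z<\frac12$,
$$F(z)^2=\frac1{\Beta(\sigma,2c-1-\sigma)}\int_0^1G\bigl(4zv(1-zv)\bigr)v^{\sigma-1}(1-v)^{2c-2-\sigma}dv .$$
\end{lemma}

\begin{proof}
Both sides are analytic on $[0,\frac12)$, so it suffices to compare Taylor coefficients. Let $p_k=(A)_k(B)_k$, so that $p_{k+1}=p_k\,(AB+k(\sigma+k))$. Induction on $j$ gives
$$p_ip_j=\sum_r(-1)^rr!\binom ir\binom jr\frac{(\sigma)_{i+j}}{(\sigma)_{i+j-r}}\,p_{i+j-r}.$$
Insert this in the coefficient of $z^N$ in $F^2$. With $r=N-k$, the multiplier of $p_k$ is
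$$\frac{(-1)^r(\sigma)_N}{r!\,(\sigma)_k}\sum_{\substack{i+j=N\\ i,j\ge r}}\frac1{(i-r)!\,(j-r)!\,(c)_i(c)_j}.$$
By the Chu--Vandermonde identity the sum equals
$$\frac{(2c+N-1)_{k-r}}{(k-r)!\,(c)_k^2}=\frac{4^k(c-\frac12)_k}{(k-r)!\,(c)_k(2c-1)_N}.$$
The multiplier is therefore
$$\frac{(c-\frac12)_k}{k!\,(c)_k(\sigma)_k}\cdot4^k(-1)^r\binom kr\cdot\frac{(\sigma)_N}{(2c-1)_N}.$$
This is the multiplier of $p_kz^N$ on the right side.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:xu}.}
Fractional integration in $t$ reduces the claim to $\delta=a+1$. Put
$$A=\tfrac12-b-\nu,\qquad B=a+\tfrac12+\nu>0,\qquad c=a+\tfrac32 ,$$
so that $b=a+1-A-B$. Let $F=\hyp(A,B;c;\cdot)$, which is continuous on $[0,1]$ because $c-A-B>0$. By Euler's transformation, the factor multiplying $(t-\theta)^\delta$ is
\begin{equation}\label{eq:euler}
(\sin\tfrac\theta2)^{2a}\cos\tfrac\theta2\;\hyp\bigl(A,B;a+\tfrac12;\sin^2\tfrac\theta2\bigr)
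=\frac2{2a+1}\frac d{d\theta}\Bigl[(\sin\tfrac\theta2)^{2a+1}F(\sin^2\tfrac\theta2)\Bigr].
\end{equation}
Integrate by parts and put $x=\cos(\theta/2)$. The integral becomes a positive multiple of
$$\int_0^1\bigl(\tfrac t2-\arccos x\bigr)_+^a(1-x^2)^aF(1-x^2)\,dx .$$
Define
$$H(Y)=\int_Y^1(x-Y)^a(1-x)^aF(1-x^2)\,dx .$$
By Lemma~\ref{lem:askey}, with $t/2$ in place of $t$, the previous integral is a positive multiple of $H(\cos\frac t2)$ plus the integral of $H$ over $(\cos\frac t2,1)$ against a positive density. The function $H$ is continuous on $[0,1)$, analytic on $(0,1)$ and positive near $1$. It therefore suffices to prove that
\begin{equation}\label{eq:H}
H(Y)\ge0\quad\text{for }0<Y<1,\quad\text{whenever }B>0\text{ and }b=a+1-A-B\ge0 .
\end{equation}

{\em Reduction to $b<1$.} If $A\ge0$, then $F>0$ and \eqref{eq:H} is clear. If $A<0$, the relation
$$(B-A)\,\hyp(A,B;c;z)=B\,\hyp(A,B+1;c;z)-A\,\hyp(A+1,B;c;z)$$
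expresses $F$ as a positive combination of two functions for which $b$ is smaller by one. So we may assume $0\le b<1$. Then $\sigma=a+1-b>0$, and Lemma~\ref{lem:square} with $x=1-2zv$ and $z=(1-Y)/2$ reads
\begin{equation}\label{eq:sq2}
\int_Y^1(x-Y)^{a+b}(1-x)^{a-b}G(1-x^2)\,dx=\Beta(\sigma,a+b+1)(1-Y)^{2a+1}F\bigl(\tfrac{1-Y}2\bigr)^2\ge0 .
\end{equation}
If $b=0$, then $G=F$ and this is \eqref{eq:H}.

\medskip
{\em The case $0<b<1$.} Term by term integration gives, for $0<\xi<1$,
$$(1-\xi^2)^aF(1-\xi^2)=\frac2{\Beta(\sigma,b)}\int_\xi^1x(x^2-\xi^2)^{b-1}(1-x^2)^{a-b}G(1-x^2)\,dx .$$
Multiply by $((\xi-Y)/(1+\xi))^a$ and integrate over $Y<\xi<1$. Exchange the integrals and substitute $\xi=Y+v(x-Y)$. The result is
$$H(Y)=\frac2{\Beta(\sigma,b)}\int_0^1v^a(1-v)^{b-1}\int_Y^1N_v(x)(1-x)^{a-b}G(1-x^2)\,dx\,dv ,$$
where
$$N_v(x)=(x-Y)^{a+b}\Bigl(\frac x{1+x}\Bigr)^b\Bigl(\frac x{x+\xi}\Bigr)^{1-b}\Bigl(\frac{1+x}{1+\xi}\Bigr)^a .$$

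Fix $v\in(0,1)$. Each of the three fractions is a positive multiple of $(x-p)/(x-p')$ with $p'<p\le0$. The pairs $(p,p')$ are
$$(0,-1),\qquad\Bigl(0,-\frac{(1-v)Y}{1+v}\Bigr),\qquad\Bigl(-1,-\frac{1+(1-v)Y}v\Bigr).$$
For any $Y'\in[Y,1)$, put $z=(x-Y')/(x-p)$ and $q=(p-p')/(Y'-p)>0$. Then
$$\frac{x-p}{x-p'}=\frac1{1+q-qz}.$$
Every positive power of this has nonnegative Taylor coefficients in $z$, and converges for $0\le z\le1$. By Lemma~\ref{lem:mix}, multiplication by such a power turns $(x-Y')_+^{a+b}$ into a positive mixture of functions $(x-Y'')_+^{a+b}$ with $Y'\le Y''<1$. Three applications give
$$N_v(x)=\int_{[Y,1)}(x-Y')_+^{a+b}\,dM_v(Y')$$
with a positive measure $M_v$. Both $N_v$ and $G(1-x^2)$ are bounded on $(Y,1)$, and $a-b>-1$, so Fubini's theorem applies. By \eqref{eq:sq2} the inner integral in the formula for $H(Y)$ is nonnegative. This proves \eqref{eq:H}. \hfill$\Box$

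\bigskip
\noindent{\bf Proof of Corollary~\ref{cor:proj}.}
The zonal spherical functions of the space are multiples of $P_n^{(a-1/2,\,b-1/2)}(\cos\theta)$, with $a=(d-1)/2$ and some $b\ge0$. A continuous function whose coefficients in this system are all positive is strictly positive definite; see \cite[Section 2]{Xu18} and the references there. By Euler's transformation, the $n$-th coefficient of $\CI^\alpha f_\delta$ is a positive multiple of
$$\int_{-1}^1\CI^\alpha f_\delta(x)\,(1-x)^{a-\frac12}\,\hyp\bigl(A,B;a+\tfrac12;\tfrac{1-x}2\bigr)\,dx ,$$
where $A=\frac12-b-n$ and $B=a+\frac12+n$. As in Lemma~\ref{lem:inter}, moving $\CI^\alpha$ onto the other factor replaces $a$ by $a+\alpha$ and leaves $A$ and $B$ fixed. The result is a positive multiple of the integral in Theorem~\ref{thm:xu} with parameters $a+\alpha$, $b+\alpha$ and $\nu=n-\alpha$. This integral is positive. \hfill$\Box$

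\end{document}
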